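\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{A condensation proof of Di Francesco's formula for Aztec triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The domino tilings of the Aztec triangle are counted by a product formula
conjectured by Di Francesco in 2021. The known determinantal proofs need computer
algebra, and the combinatorial proof of Byun and Ciucu passes through the
enumeration of two families of cruciform graphs. We give a self-contained proof in
which one application of the Desnanot--Jacobi identity produces a recurrence for a
one-parameter version of the lattice path determinant. Checking the product
formula against this recurrence comes down to the identity
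$(s+4n+2)(s+n+1)=s(s+3n+2)+(2n+1)(s+2n+2)$.
\end{abstract}

\maketitle

\section{Introduction}

Label each unit square of the square lattice by its bottom left corner $(x,y)$.
The \emph{Aztec triangle} $\T_n$ of order $n\ge1$ consists of the squares with
\begin{equation}\label{region}
0\le x\le 2\lfloor y/2\rfloor,\qquad y-x\le 2n-1,\qquad x+y\le 4n-2.
\end{equation}
Its lowest $2n$ rows are left-justified, have lengths $1,1,3,3,\dots,2n-1,2n-1$,
and form half of a square of side $2n$. The other rows form the top half of an
Aztec diamond of order $n-1$, aligned with the half square on the right (see
Figure~\ref{fig}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\def\outline{(0,0)--(1,0)--(1,2)--(3,2)--(3,4)--(5,4)--(5,7)--(4,7)--(4,8)--(2,8)--(2,7)--(1,7)--(1,6)--(0,6)--cycle}
\begin{scope}
\clip \outline;
\draw[gray] (0,0) grid (5,8);
\end{scope}
\draw[very thick] \outline;
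\draw[dashed,thick] (1,6)--(5,6);
\begin{scope}[xshift=9.5cm]
\foreach \x/\y in {0/0,0/2,0/4,1/5,2/5}
  \draw (\x,\y) rectangle ++(1,2);
\foreach \x/\y in {1/2,1/3,1/4,3/4,3/5,3/6,2/7}
  \draw (\x,\y) rectangle ++(2,1);
\draw[very thick] \outline;
\draw[blue,ultra thick] (0,0.5)--(1,1.5);
\draw[blue,ultra thick] (0,2.5)--(1,3.5)--(3,3.5);
\draw[blue,ultra thick] (0,4.5)--(2,6.5)--(3,5.5)--(5,5.5);
\foreach \i in {0,1,2}{
  \fill (0,2*\i+0.5) circle (0.13) node[left]{$u_{\i}$};
  \fill (2*\i+1,2*\i+1.5) circle (0.13) node[right]{$v_{\i}$};}
\end{scope}
\end{tikzpicture}
\caption{{\it Left.} The region $\T_3$. {\it Right.} A tiling and its lattice
paths; the point $(x,y)$ is drawn at the middle of the left side of the square
$(x,y)$.}
\label{fig}
\end{figure}

These regions come from work of Di Francesco and Guitter \cite{DFG} on the
twenty-vertex model. Conjecture~8.1 of \cite{DF} asserts that\footnote{We write
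$\M(R)$ for the number of domino tilings of a region $R$.}
\begin{equation}\label{main}
\M(\T_n)=2^{n(n-1)/2}\prod_{i=0}^{n-1}\frac{(4i+2)!}{(n+2i+1)!}
\end{equation}
for all $n\ge1$. The first values are $1,4,60,3328,678912$.

Koutschan proved \eqref{main} by evaluating a determinant with Zeilberger's
holonomic Ansatz; his proof appears in joint work with Krattenthaler and Schlosser
\cite{KKS}. Corteel, Huang and Krattenthaler \cite{CHK} evaluated a more general
determinant, containing a free parameter, by identifying its linear factors. Both
arguments depend on extensive computer calculations. One can also reach
\eqref{main} through the twenty-vertex model, by combining the main theorem of
\cite{DF} with a probabilistic bijection of Yoshida \cite{Yos} and a product
formula of Fischer and Schreier-Aigner \cite{FSA}.

Byun and Ciucu \cite{BC} found a proof that needs no computer. With six
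applications of Ciucu's factorization theorem \cite{Ciu97}, they express
$\M(\T_{n+1})/\M(\T_n)$ through the numbers of perfect matchings of a cruciform
graph and a nearly-cruciform graph. The first number is supplied by the main
theorem of \cite{Ciu22}. For the second they establish a new product formula,
using the complementation theorem \cite{Ciu98}, the factorization theorem again,
and the enumeration of matchings of dented Aztec rectangles.

In this paper we prove \eqref{main} using only the Lindstr\"om--Gessel--Viennot
lemma and the Desnanot--Jacobi identity, once each. No earlier enumeration result
is assumed, and all the calculations are displayed. The starting determinant is
Di Francesco's \cite{DF}. The extra parameter, and the product that we shall
verify, come from \cite{CHK} and \cite{KKS}, and verification by condensation is a
classical method (see \cite[Section~2.3]{Kra}). What is new is the recurrence. If
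the matrix is first bordered by a column of alternating signs, then all six
determinants in the Desnanot--Jacobi identity belong to the same one-parameter
family.

\section{The proof}

Throughout the paper, let
\[
\phi=\frac{z(1+z)}{1-z}.
\]
For integers $n,s\ge0$, define\footnote{Here $[z^k]f$ is the coefficient of $z^k$
in the power series $f$. A determinant of order $0$ equals $1$.}
\begin{equation}\label{Delta}
\Delta_n(s)=\det_{0\le i,j\le n-1}\left([z^{2j+1}]\,\frac{\phi^i}{(1-z)^s}\right).
\end{equation}
Formula \eqref{main} will follow from two facts about these determinants. The
first is the lattice path formula of \cite[Lemma~3.1]{DF}, in different notation.

\begin{theo}[Di Francesco, \cite{DF}]\label{paths}
For $n\ge1$ we have $\M(\T_n)=\Delta_n(1)$.
\end{theo}

The second is the new ingredient.

\begin{theo}\label{recurrence}
For $n\ge1$ and $s\ge0$ we have
\begin{equation}\label{rec}
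\begin{split}
\Delta_{n+1}(s+1)\,\Delta_{n-1}(s+4)
={}&\Delta_{n+1}(s)\,\Delta_{n-1}(s+5)\\
&+\Delta_n(s+1)\,\Delta_n(s+4).
\end{split}
\end{equation}
\end{theo}

We prove Theorem~\ref{recurrence} in Section~\ref{secrec}. To keep the paper
self-contained, we also prove Theorem~\ref{paths}, in Section~\ref{secpaths}.

\begin{proof}[Proof of formula \eqref{main}]
For $n\ge0$ and $s\ge1$, set\footnote{As usual, $(-1)!!=0!!=1$ and
$m!!=m\,(m-2)!!$ for $m\ge1$, so that $m!=m!!\,(m-1)!!$.}
\begin{equation}\label{q}
q_n(s)=\frac{(s+4n+1)!\,(s+2n)!}
{(2n+1)!!\,(s+3n+1)!\,(s+3n-1)!!\,(s+n-2)!!}.
\end{equation}
In particular, $q_0(s)=s$ and $q_1(s)=(s+1)(s+5)/3$. Put $F_0(s)=1$ for all
$s\ge0$, and for $n\ge1$ put
\[
F_n(0)=0,\qquad F_n(s)=q_0(s)\,q_1(s)\cdots q_{n-1}(s)\quad(s\ge1).
\]
This is the product of \cite[Theorem~1.2]{CHK}, rewritten with factorials. We
shall show that
\begin{equation}\label{eval}
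\Delta_n(s)=F_n(s)\qquad\text{for all }n,s\ge0.
\end{equation}

Equation \eqref{eval} holds for $n=0$, and for $n=1$ because
$[z](1-z)^{-s}=s$. It also holds for $s=0$ and $n\ge1$, since the top row in
\eqref{Delta} is then zero. Suppose it is known for $n-1$ and $n$, and all $s$.
Then $\Delta_{n-1}(s+4)>0$, so \eqref{rec} determines $\Delta_{n+1}(s+1)$ from
$\Delta_{n+1}(s)$. By induction on $n$, and on $s$ for fixed $n$, it therefore
suffices to check that $F$ satisfies \eqref{rec}. That is, we need $X_n=Y_n+1$ for
$n\ge1$ and $s\ge0$, where
\[
X_n=\frac{F_{n+1}(s+1)\,F_{n-1}(s+4)}{F_n(s+1)\,F_n(s+4)},\qquad
Y_n=\frac{F_{n+1}(s)\,F_{n-1}(s+5)}{F_n(s+1)\,F_n(s+4)}.
\]

The first quotient can be read off from \eqref{q}:
\begin{equation}\label{X}
X_n=\frac{q_n(s+1)}{q_{n-1}(s+4)}=\frac{(s+4n+2)(s+n+1)}{(2n+1)(s+2n+2)}.
\end{equation}
We claim that the second is
\begin{equation}\label{Y}
Y_n=\frac{s\,(s+3n+2)}{(2n+1)(s+2n+2)}.
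\end{equation}
Both sides vanish for $s=0$, so let $s\ge1$. The values of $q_0$ and $q_1$ give
$Y_1=s(s+5)/(3(s+4))$, as required. Next,
\[
\frac{Y_{n+1}}{Y_n}=\frac{q_{n+1}(s)\,q_{n-1}(s+5)}{q_n(s+1)\,q_n(s+4)}.
\]
A factor of $q_n(s)$ of the form $f(m)$, with $m=s+an+b$, contributes
\[
\frac{f(m+a)\,f(m+5-a)}{f(m+1)\,f(m+4)}
\]
to this quotient. The contribution is $1$ if $a=1$ or $a=4$. If $a=2$ or $a=3$, it
is $(m+2)/(m+4)$ for $f(m)=m!$ and $(m+3)/(m+4)$ for $f(m)=m!!$. So only the
factor $(s+2n)!$ and the first three factors in the denominator of \eqref{q}
matter. Taking them in this order, we get
\[
\frac{Y_{n+1}}{Y_n}=\frac{s+2n+2}{s+2n+4}\cdot\frac{2n+1}{2n+3}\cdot
\frac{s+3n+5}{s+3n+3}\cdot\frac{s+3n+3}{s+3n+2},
\]
and \eqref{Y} follows by induction on $n$.

By \eqref{X} and \eqref{Y}, the equation $X_n=Y_n+1$ is the identity
\[
(s+4n+2)(s+n+1)=s\,(s+3n+2)+(2n+1)(s+2n+2),
\]
in which both sides equal $s^2+(5n+3)s+(2n+1)(2n+2)$. This proves \eqref{eval}.

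Finally, let $P_n$ be the right hand side of \eqref{main}, with $P_0=1$. Since
$(2n+1)!=2^n\,n!\,(2n+1)!!$ and $n!=n!!\,(n-1)!!$, we have
\[
q_n(1)=2^n\,\frac{(4n+2)!}{(3n+2)!}\cdot\frac{n!!}{(3n)!!}
=2^n\,\frac{(4n+2)!}{(3n+2)!}\prod_{i=0}^{n-1}\frac1{n+2i+2}
=\frac{P_{n+1}}{P_n}.
\]
Hence $F_n(1)=P_n$, and Theorem~\ref{paths} and \eqref{eval} give
$\M(\T_n)=P_n$.
\end{proof}

\section{Proof of Theorem \ref{recurrence}}\label{secrec}

We use the Desnanot--Jacobi identity in the following form (see
\cite[Section~2.3]{Kra}).

\begin{lem}\label{DJ}
Let $A$ be a square matrix of order $N\ge2$. Write $A^I_J$ for the matrix obtained
by deleting the rows listed in $I$ and the columns listed in $J$. Then
\[
\det A\,\det A^{1,N}_{1,N}=\det A^1_1\,\det A^N_N-\det A^1_N\,\det A^N_1.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{recurrence}]
For a power series $g$ with constant term $1$, let
\[
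D_n(g)=\det_{0\le i,j\le n-1}\bigl([z^{2j+1}]\,g\phi^i\bigr),
\]
and use the same notation for $\phi g$ in place of $g$. Thus
$\Delta_n(s)=D_n((1-z)^{-s})$. Multiplying $g$ by an \emph{even} power series with
constant term $1$ adds to each column a linear combination of the earlier columns,
so it does not change $D_n(g)$.\footnote{Performing row and column operations by
multiplying generating functions is a standard device; see for instance \cite{GX}
and \cite{DF}.} We apply this remark to the even numerators in
\[
1+\phi=\frac{1+z^2}{1-z},\qquad \frac{\phi^2}{z^2}=\frac{(1-z^2)^2}{(1-z)^4}.
\]
The first of these equations gives
\begin{equation}\label{shift1}
D_n\bigl((1+\phi)g\bigr)=D_n\left(\frac{g}{1-z}\right).
\end{equation}
To use the second, let $n\ge1$ and note that $\phi=z+2z^2+\cdots$, so the first
column of $D_n(\phi g)$ has entries $1,0,\dots,0$. Expanding along it leaves the
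entries $[z^{2j+3}]\,g\phi^{i+2}$ with $0\le i,j\le n-2$. Hence
\begin{equation}\label{shift4}
D_n(\phi g)=D_{n-1}\left(\frac{\phi^2}{z^2}\,g\right)
=D_{n-1}\left(\frac{g}{(1-z)^4}\right).
\end{equation}

Now take $g=(1-z)^{-s}$ and $N=n+2$. Let $A$ be the $N\times N$ matrix with rows
\[
\bigl((-1)^i,\ [z]\,g\phi^i,\ [z^3]\,g\phi^i,\ \dots,\ [z^{2n+1}]\,g\phi^i\bigr),
\qquad i=0,1,\dots,n+1.
\]
(A border of this kind is familiar from Christoffel's formula for orthogonal
polynomials.) The three minors in Lemma~\ref{DJ} that omit the first column are,
by definition and by \eqref{shift4},
\begin{align*}
\det A^N_1&=D_{n+1}(g)=\Delta_{n+1}(s),\\
\det A^1_1&=D_{n+1}(\phi g)=\Delta_n(s+4),\\
\det A^{1,N}_{1,N}&=D_n(\phi g)=\Delta_{n-1}(s+4).
\end{align*}
In each of the other three determinants, add to every row but the first the row
above it, working from the bottom up. This replaces $g\phi^i$ by
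$(1+\phi)g\phi^{i-1}$, and it clears the first column below its top entry. That
entry is $1$ in $A$ and $A^N_N$, and $-1$ in $A^1_N$. Expanding along the first
column and using \eqref{shift1} and \eqref{shift4}, we obtain
\begin{align*}
\det A&=D_{n+1}\bigl((1+\phi)g\bigr)=\Delta_{n+1}(s+1),\\
\det A^N_N&=D_n\bigl((1+\phi)g\bigr)=\Delta_n(s+1),\\
\det A^1_N&=-D_n\bigl(\phi(1+\phi)g\bigr)=-\Delta_{n-1}(s+5).
\end{align*}
With these six values, Lemma~\ref{DJ} is exactly \eqref{rec}.
\end{proof}

\section{Proof of Theorem \ref{paths}}\label{secpaths}

The argument is the usual encoding of domino tilings by lattice paths, as in
\cite[Section~3.1]{DF}, followed by the Lindstr\"om--Gessel--Viennot lemma
\cite{Lin,GV} (for this form, see \cite[Theorem~1.2]{Ste}).

\begin{lem}\label{LGV}
Let $u_0,\dots,u_{n-1}$ and $v_0,\dots,v_{n-1}$ be vertices of a finite acyclic
directed graph. Suppose that for $i<k$ and $j>l$, every path from $u_i$ to $v_j$
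shares a vertex with every path from $u_k$ to $v_l$. Then the number of families
of $n$ vertex-disjoint paths joining the $u$'s to the $v$'s is $\det(p_{ij})$,
where $p_{ij}$ is the number of paths from $u_i$ to $v_j$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{paths}]
Let $V$ be the set of lattice points $(x,y)$ with $x+y$ even and
\[
x\ge0,\qquad 0\le y-x\le 2n-2,\qquad x+y\le 4n-2.
\]
Make $V$ into a directed graph using the steps $(1,1)$, $(2,0)$ and $(1,-1)$, and
set $u_i=(0,2i)$ and $v_i=(2i+1,2i+1)$ for $0\le i\le n-1$.

Color the square $(x,y)$ black if $x+y$ is even, and white otherwise. By
\eqref{region}, the black squares of $\T_n$ form the set
$B=V\setminus\{v_0,\dots,v_{n-1}\}$, and the white squares, once shifted by
$(1,0)$, form the set $W=V\setminus\{u_0,\dots,u_{n-1}\}$. A tiling matches each
black square with an adjacent white one. After the shift, it is thus the same thing
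as a bijection $B\to W$ that either fixes each point or moves it by one of the
three steps. Every step increases $x$, so the nonzero moves link up into $n$
vertex-disjoint paths from the $u$'s to the $v$'s (see Figure~\ref{fig}).
Conversely, any such family of paths comes from exactly one bijection, namely the
one that advances the points on the paths and fixes all the others.

The edges of the graph meet only at vertices, and they lie in the wedge
$0\le x\le y$. The points $u_{n-1},\dots,u_0,v_0,\dots,v_{n-1}$ occur in this
order along the boundary of the wedge. So the hypothesis of Lemma~\ref{LGV} holds,
and $\M(\T_n)=\det(p_{ij})$.

No step decreases $x$ or $x+y$, and none increases $y-x$. Hence any sequence of
steps leading from $u_i$ to $v_j$ stays in $V$. As $y-x$ drops by $2i$, the
sequence has exactly $i$ steps of type $(2,0)$ or $(1,-1)$, with $i+1$ possibly
empty runs of steps $(1,1)$ before, between and after them. Give weight $z$ to the
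steps $(1,1)$ and $(2,0)$, which raise $x+y$ by $2$, and weight $1$ to the step
$(1,-1)$, which preserves it. Since $x+y$ has to go from $2i$ to $4j+2$,
\[
p_{ij}=[z^{2j+1-i}]\,\frac{(1+z)^i}{(1-z)^{i+1}}=[z^{2j+1}]\,\frac{\phi^i}{1-z}.
\]
Therefore $\M(\T_n)=\Delta_n(1)$.
\end{proof}

\end{document}
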